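\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}

\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\tO}{\mathsf O}
\newcommand{\tDU}{\mathsf{DU}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Contractions of sixfolds of O'Grady type]{Birational Geometry of Sixfolds of O'Grady Type over an Arbitrary Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

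\begin{document}

\begin{abstract}
We classify the bimeromorphic contractions of the irreducible symplectic manifolds deformation equivalent to O'Grady's six dimensional example. There are 58 deformation classes and nine singular germs. After Mukai flops, every prime divisor of square $-4$ is a $\PP^1$-bundle over a product of two K3 surfaces, which we identify.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an abelian surface of Picard number one, and let $X$ be the Albanese fiber of the moduli space of semistable sheaves on $A$ with Mukai vector $(2,0,-2)$. O'Grady \cite{OG} constructed a symplectic resolution $\pi:\widetilde X\to X$. The K\"ahler deformations of $\widetilde X$ are said to be of \emph{OG6 type}.

Nagai \cite{N} described $\widetilde X$ over its image $X^{DU}$ in the Donaldson--Uhlenbeck compactification. There are two extremal contractions over $X^{DU}$. One is $\pi$. The other contracts the strict transform $\widetilde B$ of the non-locally-free locus, a divisor of Beauville--Bogomolov square $-4$. This divisor is a $\PP^1$-bundle over $\Kum(\hat A)\times\Kum(A)$, and the contracted variety has $A_1$-singularities along this product and is smooth elsewhere.

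Since then, Mongardi--Rapagnetta \cite{MR} have found the monodromy group and the K\"ahler cone of every manifold of OG6 type. Bakker--Lehn \cite{BL} and Amerik--Verbitsky \cite{AV} have shown how contractions of irreducible symplectic manifolds deform. These results do not identify the exceptional loci or the singularities. For $K3^{[n]}$ type one can study them by deforming to moduli spaces \cite{BL,AV2}. For OG6 type, the contractions studied so far include $\pi$ and its deformations \cite{LS,MRS,FF}, those of \cite{N}, and a small contraction in \cite{MR}.

In this article we replace $\widetilde X$ by any manifold $Y$ of OG6 type, $\widetilde B$ by any prime divisor of square $-4$, and $\widetilde X\to X^{DU}$ by any contraction. A \emph{contraction} is a bimeromorphic morphism $\varphi:Y\to W$ onto a normal compact K\"ahler space that is not an isomorphism.

We call $r\in H^2(Y,\Z)$ an \emph{ordinary}, \emph{special} or \emph{long root} if its square and divisibility are $(-2,1)$, $(-2,2)$ or $(-4,2)$, respectively. The roots in the span of the curves contracted by $\varphi$ form a finite root system $R$. We write $\mathfrak W(R)$ for its Weyl group.

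We also need some germs. Let $\mathcal A_n$ be the surface singularity of type $A_n$. Let $\mathcal N\subset\mathfrak{so}_6$ be the closure of the minimal nilpotent orbit, and let $s_1,s_2\in O(6)$ be the sign changes of the first two coordinates. If each of $G_1,G_2$ is $GL_2$ or its diagonal torus $T$, let $\mathcal M(G_1,G_2)$ be the Hamiltonian reduction at zero of
\[
T^*\bigl(\mathfrak g_1^0\oplus\Hom(\C^2,\C^2)\oplus\mathfrak g_2^0\bigr)
\]
by $G_1\times G_2$, where $\mathfrak g_i^0$ is the traceless part of the Lie algebra. For example, $\mathcal M(T,T)=\mathcal A_3\times\C^4$.

\begin{MainTheorem}
Let $Y$ be a manifold of OG6 type.
\begin{enumerate}[(i)]
\item A prime divisor $D\subset Y$ of square $-4$ is the exceptional locus of a contraction if and only if it is smooth. This can always be achieved by finitely many Mukai flops, each in sixteen disjoint copies of $\PP^3$. Then $D$ is the projectivization of a rank two vector bundle on a product $S\times S^\vee$ of K3 surfaces, along which the contracted variety has $A_1$-singularities.

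Up to isomorphism, $S$ and $S^\vee$ are precisely the K3 surfaces with a faithful symplectic action of $(\Z/2)^4$ whose invariant lattice is Hodge isometric to $D^\perp(2)$. Every K3 surface with a faithful symplectic action of $(\Z/2)^4$ arises in this way.

\item The root system of a contraction $\varphi:Y\to W$ is an orthogonal sum $R_0+R_1$. Here $R_1$ consists of ordinary roots, and $R_0$ is one of the following:
\begin{itemize}
\item $C_k$, $0\leqslant k\leqslant 5$: the system $C_k$, with $2k$ long roots and with ordinary short roots;
\item $\tO$: a pair of opposite special roots;
\item $\tDU$: the system $C_2$ with special short roots.
\end{itemize}
A nonempty type $R_0+R_1$ occurs if and only if it has rank at most $5$, has no four mutually orthogonal ordinary simple roots, and is neither $C_1+D_4$ nor $C_2+A_3$. This leaves $58$ types, and each occurs on a projective manifold. Two contractions are equivalent under locally trivial deformation if and only if they have the same type.

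\item The number of K\"ahler crepant resolutions of $W$ is $k!\,|\mathfrak W(R_1)|$ if $R_0=C_k$, and $|\mathfrak W(R_1)|$ otherwise. All are obtained from $Y$ by flopping members of one fixed collection of disjoint copies of $\PP^3$.

\item $W$ has sixteen singular points $\mathcal N$ for each positive root of $R_1$. Its other singular germs are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
R_0&\text{along strata of positive dimension}&\text{at finitely many points}\\ \hline
C_k&\mathcal A_1\times\C^4\ \ (k\geqslant1)&\mathcal A_1^3\ \text{ at }32\binom k3\text{ points}\\
&\mathcal A_1^2\times\C^2\ \ (k\geqslant2)&\mathcal N/\la s_1,s_2\ra\ \text{ at }16\binom k2\text{ points}\\ \hline
\tO&\mathcal A_1\times\C^4&\mathcal N/\la s_1\ra\ \text{ at }256\text{ points}\\ \hline
\tDU&\mathcal A_3\times\C^4,\ \ \mathcal M(T,GL_2)&\mathcal M(GL_2,GL_2)\ \text{ at }256\text{ points}
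\end{array}
\]
In particular, exactly nine singular germs occur.
\end{enumerate}
\end{MainTheorem}

The three contractions in Nagai's theorem have types $\tO$, $C_1$ and $\tDU$, and his theorem is an input to our proof. The surfaces in (i) need not be Kummer surfaces. For instance, every smooth Heisenberg invariant quartic occurs. In (iii) resolutions are counted up to isomorphism over $W$; for abstract isomorphisms between birational models, see \cite{Li}. One assertion uses the recent preprint of Hacon--Xie \cite{HX}, namely that contractions of the same type of rank $4$ or $5$ are deformation equivalent. Everything else is independent of it.

In \S1 we recall the results on cones and deformations that we use, and in \S2 we classify the root systems. In \S3 we show that all flops over $W$ take place in disjoint projective spaces. The contraction of a long root is studied in \S4. In \S5 we determine how several such divisors meet and obtain the local models. The Main Theorem is deduced in \S6.

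\section{Roots, faces and deformations}

\subsection{}\label{lattice}
Let $(\ ,\ )$ be the Beauville--Bogomolov form and put $q(x)=(x,x)$. We use it to regard classes of curves as elements of $H^2(Y,\Q)$. By \cite{R}, we have $\int_Yx^6=60\,q(x)^3$, and $H^2(Y,\Z)$ is isometric to
\[
L=U^{3}\oplus\Z a\oplus\Z b,\qquad q(a)=q(b)=-2 .
\]
The vectors of integral square in $L^\vee$ form the odd unimodular lattice $I=L+\Z\frac{a+b}2$ of signature $(3,5)$. Its even sublattice is $L$, so $O(I)=O(L)$. The long roots are the vectors $2e$ with $e\in I$ and $q(e)=-1$. The special roots are the characteristic vectors of $I$ of square $-2$. On $\widetilde X$, the class of $\widetilde B$ is a long root, and the exceptional divisor of $\pi$ is twice a special root \cite{R}.

Let $\Aut_0(Y)$ be the group of automorphisms acting trivially on $H^2$. It is locally constant in families \cite[Theorem 2.1]{HT}. For $\widetilde X$ it is $A[2]\times\hat A[2]$, acting by translation and tensor product \cite{MW}.

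\begin{theorem}[{\cite[Theorems 1.2, 1.4]{MR}, \cite[Theorem 5.16]{Ma}}]\label{cones}
\begin{enumerate}[(i)]
\item The hyperplanes orthogonal to the roots of type $(1,1)$ cut the positive cone into chambers, and the K\"ahler cone is one of them. The closure of the birational K\"ahler cone is the closure of a chamber for the long and special roots alone.
\item Let $\mathfrak M$ be a connected component of the moduli space of marked manifolds of OG6 type. It has exactly one point for each period and each chamber of the corresponding positive cone. It is preserved by $O^+(L)$.
\end{enumerate}
\end{theorem}

\subsection{}\label{faces}
Let $h$ be a nef class with $q(h)>0$. The roots of type $(1,1)$ in $h^\perp$ form a finite root system $R$. The K\"ahler cone determines its set $\Delta$ of simple roots. We call $\Delta$ a \emph{face} of $Y$, of rank $|\Delta|$. Near $h$, the nef cone is defined by $(x,r)\geqslant0$ for $r\in\Delta$. Hence every subset of $\Delta$ is a face, and every curve orthogonal to $h$ has its class in $\sum_{r\in\Delta}\R_{\geqslant0}\,r$.

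A contraction determines a face: take for $h$ the pull-back of a general K\"ahler class. The contracted curves are those with class in $\Q\Delta$, and they span $\Q\Delta$. Thus the contraction is determined by $\Delta$.

\begin{theorem}\label{BL}
\begin{enumerate}[(i)]
\item \cite[Theorem 1.1]{BL} A contraction $Y\to W$ with face $\Delta$ extends to all small deformations of $Y$ on which $\Delta$ stays of type $(1,1)$. The targets form the universal locally trivial deformation of $W$.
\item \cite[Theorem 1.4]{BL} Every nonempty face of rank at most $3$ belongs to a contraction.
\item \cite{HX} On a compact K\"ahler manifold with trivial canonical class, every nef and big $(1,1)$-class is the pull-back of a K\"ahler class by a bimeromorphic morphism onto a normal space. Hence (ii) holds in ranks $4$ and $5$ too.
\end{enumerate}
\end{theorem}

In (i) the family of morphisms is also trivial, locally on the target. Indeed, a vector field on the total space of the targets lifts wherever the morphism is the minimal resolution of a trivial family of ADE singularities. By semismallness, the rest of the source has codimension at least two. So the vector field lifts everywhere, and we integrate it.

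The next proposition is a marked form of the deformation argument of \cite{BL,AV}. It uses Theorem \ref{BL}(iii) only in ranks $4$ and $5$. Before \S6 we apply it only in ranks $1$ and $2$.

\begin{proposition}\label{deform}
Let $\Delta,\Delta'$ be nonempty faces of marked manifolds $Y,Y'\in\mathfrak M$, and let $g\in O^+(L)$ send $\Delta$ to $\Delta'$. Then the contractions of $\Delta$ and $\Delta'$ are joined by a chain of locally trivial deformations with parallel transport $g$.
\end{proposition}

\begin{proof}
After changing a marking we may assume $g=1$. Consider the pairs $(\sigma,h)$, where $\sigma$ is a period orthogonal to $\Delta$ and $h\in\Delta^\perp$ lies in its positive cone. They form a connected manifold. Remove the pairs orthogonal to some root outside $\Q\Delta$. These form a locally finite union of submanifolds of real codimension three, so the complement is connected.

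Fix $\theta\in\R\Delta$ positive on $\Delta$. To a remaining pair attach the point of $\mathfrak M$ with period $\sigma$ on which $h+\varepsilon\theta$ is K\"ahler for small $\varepsilon>0$. This map is continuous, since being K\"ahler is an open condition. Its image is the set of points having $\Delta$ as a face. Join $Y$ to $Y'$ by a path in this image and apply Theorem \ref{BL} along it.
\end{proof}

\section{Classification of the root systems}

Call $R\subset L$ \emph{admissible} if $\Q R$ is negative definite and $R$ is the set of all roots in $\Q R$. The root system of a face is admissible.

\begin{lemma}\label{types}
An admissible system decomposes as $R_0+R_1$ as in the Main Theorem.
\end{lemma}

\begin{proof}
The vectors of square $-1$ in $I\cap\Q R$ are $\pm e_1,\dots,\pm e_k$, with the $e_i$ mutually orthogonal. A vector of square $-2$ in this lattice is either $\pm e_i\pm e_j$ or orthogonal to every $e_i$. If no root is special, this gives $R_0=C_k$.

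A special root $\epsilon$ has odd product with each $e_i$, which forces $k=0$ or $k=2$. If $k=2$, the special roots are exactly $\pm e_1\pm e_2$, and $R_0=\tDU$. If $k=0$, then $\epsilon$ is orthogonal to all roots other than $\pm\epsilon$, because its products with them are even. A second special root $\epsilon'\neq\pm\epsilon$ would give the vector $(\epsilon+\epsilon')/2\in I$ of square $-1$. So $R_0=\tO$.
\end{proof}

Put $M=I\cap\Q R$ and $K=M^\perp\subset I$. Let $M'$ be the lattice generated by the roots of $R$ orthogonal to all $e_i$.

\begin{lemma}\label{parity}
We have $M=\la-1\ra^k\oplus M'$. The lattice $K$ is even if and only if $R$ contains a special root.
\end{lemma}

\begin{proof}
Every class in $M'^\vee/M'$ has a representative $u$ with $-q(u)\leqslant\frac12\rank M'\leqslant\frac52$. The first inequality is strict unless all summands of $M'$ are $A_1$. So a proper integral overlattice of $M'$ contains a new vector of square $-1$ or $-2$. This proves the first assertion.

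Reducing modulo $2$, we see that $K$ is even if and only if $M$ contains a characteristic vector $w$ of $I$. Modifying $w$ by $2M$, we may assume $w=\sum e_i+2u$ with $u$ as above. Then
\[
-q(w)\leqslant k+2\rank M'\leqslant10,\qquad q(w)\equiv3-5\pmod 8 .
\]
If $q(w)=-10$, then $M=\la-2\ra^5$. This is impossible, since $M^\vee/M\cong K^\vee/K$ and $K$ has rank three. Hence $w$ is a special root. The converse is clear.
\end{proof}

\begin{theorem}\label{orbits}
The types of the nonempty admissible systems are the $58$ types of the Main Theorem. Two admissible systems of the same type, with chosen sets of simple roots, are related by an element of $O^+(L)$.
\end{theorem}

\begin{proof}
We use that $I$ is glued from $M$ and $K$ along an anti-isometry of their discriminant bilinear forms \cite{Ni1}. When they describe $K$, root lattices are taken positive definite.

\emph{Necessity.} The rank is at most $5$ by the signature. Four mutually orthogonal ordinary simple roots generate an admissible system $4A_1$. For it, $K$ has rank four and discriminant group $(\Z/2)^4$. So $K$ is even, contrary to Lemma \ref{parity}.

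For $C_1+D_4$ and $C_2+A_3$, the lattice $K$ is positive ternary of determinant $4$. It is therefore $\la1,1,4\ra$, $\la1,2,2\ra$ or $A_3$. None of these has the discriminant bilinear form of $D_4$. Only the last has that of $A_3$, and it is even.

For $R_0=C_0,\dots,C_5,\tO,\tDU$ there remain $16,11,5,4,2,1,12,7$ nonempty types, respectively. Their sum is $58$.

\emph{Existence.} Each of these types is generated by a subset of the simple roots of one of rank $5$. For those of rank $5$, the table gives a lattice $K$ with the required discriminant bilinear form. Here $[a,b,c]$ has a tridiagonal Gram matrix with diagonal $a,b,c$ and adjacent entries $1$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l||l|l}
\text{type}&K&\text{type}&K\\ \hline
A_5&\la1,2,3\ra&C_2+A_2+A_1&\la1,1,6\ra\\
D_5&\la1,1,4\ra&C_k+R_1\ (k\geqslant3)&R_1\oplus\la1\ra^{k-2}\\
A_4+A_1&\la1,2,5\ra&\tO+A_4&[2,2,4]\\
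A_3+A_2&[3,2,3]&\tO+D_4&\la2,2,2\ra\\
2A_2+A_1&\la2,3,3\ra&\tO+A_3+A_1&\la2,2,4\ra\\
C_1+A_4&\la1,1,5\ra&\tO+2A_2&A_2\oplus\la6\ra\\
C_1+A_3+A_1&\la1,2,4\ra&\tO+A_2+2A_1&\la2,2,6\ra\\
C_1+2A_2&\la1,3,3\ra&\tDU+R_1&R_1\\
C_1+A_2+2A_1&\la1,2,6\ra&&
\end{array}
\]
Gluing gives a unimodular lattice of signature $(3,5)$, which must be $I$. By Lemmas \ref{types} and \ref{parity}, the parity of $K$ ensures that the type is the stated one.

\emph{Uniqueness.} The type determines the signature, the parity and the discriminant bilinear form of $K$. If $\epsilon\in R$ is special, it also determines the discriminant quadratic form of $K$. Indeed, this corresponds to $m\mapsto(m,\epsilon)-q(m)$ on $M^\vee/M$, because $\epsilon$ is characteristic. So the type determines the genus of $K$ \cite[Corollaries 1.9.4, 1.16.3]{Ni1}.

Each of these genera has one class. In rank $\geqslant4$, the lattice $K$ is indefinite with $|\det K|<128$, and \cite[Ch.~15, Corollary 22]{CS} applies. In rank $3$ we have $\det K\leqslant24$, and one reads this off from the tables of reduced forms \cite[Ch.~15, Tables 15.1, 15.6]{CS}.

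Two gluings differ by an automorphism of the discriminant form, quadratic if $K$ is even. For each $R_1$ that occurs, all automorphisms of its discriminant bilinear form come from the Dynkin diagram. This is checked prime by prime. The cyclic parts have only the automorphisms $\pm1$. The non-cyclic parts are those of $2A_1$, $3A_1$, $A_3+A_1$, $D_4$ and $2A_2$, with groups of order $2$, $6$, $2$, $6$ and $8$.

It remains to consider, for $R_0=\tO$, automorphisms that move the class of $\epsilon/2$. Another element of order two with the same value exists only for $R_1=3A_1$ and $R_1=A_3+A_1$, and it is then unique. In these cases $K$ is $\la2,2,2,-2\ra$ and $\la2,2,4\ra$. The reflections in $(1,1,1,1)$ and in $(1,-1,0)$ exchange the two elements.

Thus some $g\in O(I)$ maps one system to the other. One of $\pm g$ lies in $O^+(L)$, and an element of $\mathfrak W(R)\subset O^+(L)$ then matches the simple roots.
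\end{proof}

\section{Lagrangian projective spaces}

We begin with a formal version of the Darboux--Weinstein theorem.

\begin{lemma}\label{weinstein}
Let $\Lambda$ be a Lagrangian submanifold of a holomorphic symplectic manifold $V$, with $H^1(\Lambda,\Sym^nT_\Lambda)=0$ for $n\geqslant2$. Then the formal completions of $V$ and $T^*\Lambda$ along $\Lambda$ are isomorphic. If a finite group acts symplectically on $V$ and preserves $\Lambda$, the isomorphism can be chosen equivariant.
\end{lemma}

\begin{proof}
Symplectic isomorphisms inducing the identity on $\Lambda$ exist locally. They form a torsor under a sheaf of pro-unipotent groups, whose Lie algebra $\prod_{n\geqslant2}\Sym^nT_\Lambda$ consists of the Hamiltonians vanishing to second order on $\Lambda$. By the hypothesis, a section can be constructed order by order. At each order the choices form an affine space, on which the finite group has a fixed point.
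\end{proof}

The hypothesis holds for $\PP^3$, for a smooth quadric threefold, and for products of projective lines and discs. We will combine the lemma with the theorem on formal functions, and with the fact that formally isomorphic analytic germs are isomorphic \cite{Ar}. For example, any $\PP^3\subset Y$ is Lagrangian, and contracting it gives the germ $\mathcal N$. By the \emph{class} of such a $\PP^3$ we mean the class of a line in it.

\begin{lemma}\label{smooth}
A smooth divisor $D\subset Y$ contains no $\PP^3$.
\end{lemma}

\begin{proof}
Otherwise the normal bundle $\Omega_{\PP^3}$ surjects onto $\OO(D)|_{\PP^3}=\OO(d)$, so $T_{\PP^3}(d)$ has a nowhere vanishing section. Its top Chern class is $(d+2)(d^2+2d+2)$, whence $d=-2$. But $H^0(T_{\PP^3}(-2))=0$.
\end{proof}

\begin{proposition}\label{small}
Consider a contraction of rank at most two all of whose roots are ordinary. Its exceptional locus is a disjoint union of copies of $\PP^3$, sixteen of class $r$ for each positive root $r$. The stabilizer of each copy in $\Aut_0(Y)$ acts irreducibly on it, that is, preserves no proper linear subspace.
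\end{proposition}

\begin{proof}
By Theorem \ref{orbits} and Proposition \ref{deform}, one example of each of the types $A_1$, $2A_1$, $A_2$ suffices. We use a non-generic polarization, as is done for type $A_1$ in \cite[\S4]{MR}.

Let $M$ be the negative definite root lattice in question. It embeds primitively in $U^2$, so there is an abelian surface $A$ with $NS(A)=\Z H_0\oplus M$ and $H_0$ ample. Let $H$ be a general rational ample class close to $H_0$, and let $\widetilde X$ be O'Grady's resolution for $(A,H)$. It is of OG6 type, and Donaldson's map $\mu:H^2(A,\Z)\to H^2(\widetilde X,\Z)$ is an isometric embedding \cite{PR}.

The class $\mu(H_0)$ defines the morphism to the Donaldson--Uhlenbeck space for $H_0$. Two sheaves have the same image exactly when their graded objects for the $H_0$-slope have the same double dual and the same cycle of singularities \cite[\S8.2]{HL}. The root system is $\tDU+R_1$, where $R_1$ is the set of roots of $\mu(M)$. We must find the curves with class in $\Q R_1$.

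A sheaf $F$ that is not $H_0$-slope stable is an extension of $I_{Z'}\xi^{-1}$ by $I_Z\xi$, where $\xi$ is a line bundle and
\[
\xi\cdot H_0=0,\qquad 2=-\xi^2+\operatorname{length}Z+\operatorname{length}Z' .
\]
If $F$ is $H_0$-slope stable, or if $c_1(\xi)=0$, it has the same graded object for every $H'$ near $H$. Curves in the corresponding fibers are orthogonal to all these $\mu(H')$, hence to $R_1$.

Otherwise $\xi^2=-2$, $\xi\cdot H<0$, and $F$ is a non-split extension
\[
0\longrightarrow\xi\longrightarrow F\longrightarrow\xi^{-1}\longrightarrow0 .
\]
Conversely such an $F$ is $H$-stable. A destabilizing line bundle would be $\xi^{-1}(-C)$ with $C>0$ and $C\cdot H\leqslant-\xi\cdot H$, which is impossible for $H$ close to $H_0$. So the fiber is $P_\xi=\PP H^1(\xi^{\otimes2})\cong\PP^3$. It is embedded, since the kernel of $\Ext^1(\xi^{-1},\xi)\to\Ext^1(F,F)$ is spanned by the extension class. The universal extension has $c_2=-\xi(\xi+t)$, with $t$ the hyperplane class, so $P_\xi$ has class $-\mu(\xi)$.

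Fix $c_1(\xi)$. Then $P_\xi$ lies in the Albanese fiber if and only if the $0$-cycle $\xi\cdot\xi$ has sum zero in $A$. Twisting $\xi$ by $\alpha\in\hat A$ changes this sum by $2\sum\xi\cdot\alpha$. The map $\alpha\mapsto\sum\xi\cdot\alpha$ is an isomorphism $\hat A\to A$, because $\cup\,c_1(\xi):H^1(A,\Z)\to H^3(A,\Z)$ is unimodular. So there are sixteen solutions.

Finally, the stabilizer of $P_\xi$ is isomorphic to $A[2]$ and acts through the theta group of $\xi^{\otimes2}$. A four dimensional representation of weight one of this group is irreducible.
\end{proof}

Let $\{r\}$ be a face with $r$ ordinary. The Mukai flop $Y^+$ of the sixteen copies of $\PP^3$ is projective over the contraction, with $r$ relatively ample. Hence $Y^+$ is K\"ahler, and its K\"ahler cone is the chamber across $r^\perp$. The group $\Aut_0(Y)$ acts on $Y^+$.

\begin{lemma}\label{disjoint}
Let $P,P'\subset Y$ be copies of $\PP^3$ whose classes are roots $r,s$. If $r$ and $s$ span a negative definite plane containing only ordinary roots, then $P\cap P'=\emptyset$.
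\end{lemma}

\begin{proof}
The intersection contains no curve, as $r$ and $s$ are not proportional. So it suffices to show $[P]\cdot[P']=0$. By Voisin's theorem \cite{V}, both Lagrangians extend to every small deformation of $Y$ on which $r$ and $s$ stay of type $(1,1)$. On a very general one, the roots of type $(1,1)$ are those of the plane, and they define a face of rank two. Its contraction contracts the deformations of $P$ and $P'$. These are disjoint by Proposition \ref{small}.
\end{proof}

Now let $\varphi:Y\to W$ be any contraction, with root system $R=R_0+R_1$. Let $R^{\mathrm{fl}}$ be the subsystem generated by the ordinary simple roots. It is $\{e_i-e_j\}_{i\ne j}+R_1$ if $R_0=C_k$, where the $e_i$ are taken positive on the K\"ahler cone. It is $R_1$ otherwise.

\begin{theorem}\label{flops}
\begin{enumerate}[(i)]
\item $Y$ contains a collection of disjoint copies of $\PP^3$, sixteen of class $r$ for each positive root $r$ of $R^{\mathrm{fl}}$. The stabilizer of each copy in $\Aut_0(Y)$ acts irreducibly on it.
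\item $W$ has exactly $|\mathfrak W(R^{\mathrm{fl}})|$ K\"ahler crepant resolutions. Each is obtained by flopping some of these copies.
\item The copies with class in $R_1$ are fibers of $\varphi$. Every contracted curve outside them has its class in $\Q R_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A K\"ahler crepant resolution of $W$ is determined by its K\"ahler cone. By Theorem \ref{cones}, this gives a Weyl chamber of $R$ on which the long and special roots have the same signs as for $Y$. Such chambers form one orbit of $\mathfrak W(R^{\mathrm{fl}})$. All of them occur, since crossing an ordinary wall is a flop over $W$.

Choose a shortest sequence of wall crossings that changes the sign of every root of $R^{\mathrm{fl}}$. Each positive root is crossed once. By Lemma \ref{disjoint}, the sixteen copies flopped at any step miss the dual copies created at the earlier steps. So they lie in the open set shared with $Y$. This proves (i). In any other sequence of crossings, the sixteen copies flopped at a step must be the sixteen members of the collection, or their duals, of the relevant class. This proves (ii).

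Let $Y^+$ be the flop of all copies $P$ with class $r_P\in R_1$. Let $\hat Y$ be the common blowing-up, with exceptional divisors $E_P$. Take $\theta\in\R R_1$ positive on the simple roots of $R_1$. Let $C$ be a contracted irreducible curve lying in no $P$, with strict transforms $C^+$ and $\hat C$. The simple roots of $R_1$ change sign on $Y^+$, so \S\ref{faces} gives
\[
0\geqslant\theta\cdot C^+=\theta\cdot C+\sum_P(\theta,r_P)\,E_P\cdot\hat C .
\]
Every term on the right is nonnegative, hence zero. Thus $C$ misses every $P$, and its class lies in $\Q R_0$. As the fibers of $\varphi$ are connected by curves, (iii) follows.
\end{proof}

By (iii), near a copy with class in $R_1$ the morphism $\varphi$ contracts this copy and nothing else. Its image is a singular point $\mathcal N$.

\section{The contraction of a long root}

\begin{theorem}\label{long}
Let $f:Y\to Y'$ be a contraction of type $C_1$. Its exceptional locus is a smooth divisor $D$ whose class is the simple root. The map $p:D\to Z=f(D)$ is a $\PP^1$-bundle, and $Y'$ has $A_1$-singularities along $Z$. Moreover:
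\begin{enumerate}[(i)]
\item $Z=S\times S^\vee$ is a product of K3 surfaces, and $\Aut_0(Y)=G\times G^\vee$. Here $G\cong G^\vee\cong(\Z/2)^4$ act faithfully and symplectically on the respective factors.
\item For $x\in D^\perp$ write $x|_D=p^*(\rho x+\rho^\vee x)$. Then
\[
\rho:D^\perp(2)\to H^2(S,\Z)^G,\qquad\rho^\vee:D^\perp(2)\to H^2(S^\vee,\Z)^{G^\vee}
\]
are bijective Hodge isometries.
\item $D$ is the projectivization of a vector bundle on $Z$.
\item Let $S'$ be a K3 surface with a faithful symplectic action of $(\Z/2)^4$ whose invariant lattice is Hodge isometric to $D^\perp(2)$. Then $S'\cong S$ or $S'\cong S^\vee$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{orbits} and Proposition \ref{deform}, $f$ is a locally trivial deformation of Nagai's contraction of $\widetilde B$. This gives the opening assertions. The fibers of $p$ have class $D/2$, since $D$ has degree $-2$ on them.

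(i) The manifold $Z$ is a deformation of $\Kum(\hat A)\times\Kum(A)$. It is K\"ahler, as one sees by pushing forward the square of a K\"ahler form on $D$. By the Beauville--Bogomolov decomposition it is a product of two K3 surfaces. The quartic form on $H^2(Z)$ is six times the product of their intersection forms. Hence parallel transport respects the two summands of $H^2(Z)$ and their forms.

In Nagai's example $\hat A[2]$ and $A[2]$ act on the two Kummer surfaces by translations. The action on $H^2(Z)$ is constant in families. An automorphism of $Z$ that preserves both summands preserves both foliations, so it is a product. Automorphisms of K3 surfaces are detected on $H^2$, and $\Aut_0(Y)$ fixes the symplectic form induced on $Z$. This proves (i).

(ii) For the translation action on a Kummer surface, the invariant lattice is $U(2)^3\oplus\la-8\ra$ \cite{GS}. By deformation the same holds for $S$ and $S^\vee$. Also $D^\perp\cong U^3\oplus\la-4\ra$.

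The map $\rho$ takes values in the invariant lattice. It is a morphism of Hodge structures on every deformation of $(Y,D)$. So the quadratic form $(\rho x)^2$ vanishes on an open subset of the quadric $q=0$ in $D^\perp\otimes\C$. Hence $(\rho x)^2=c\,q(x)$, and likewise $(\rho^\vee x)^2=c^\vee q(x)$. Both constants are even integers, because $D^\perp\supset U$ and all products in the invariant lattice are even.

The coefficient of $t^2$ in $\int_Y(x+tD)^6=60\,(q(x)-4t^2)^3$ gives
\[
-48\,q(x)^2=\int_Yx^4D^2=-2\int_Z(\rho x+\rho^\vee x)^4=-12\,cc^\vee q(x)^2 .
\]
So $c=c^\vee=\pm2$, and the signatures exclude $-2$. Comparing discriminants shows that $\rho$ and $\rho^\vee$ are surjective.

(iii) Choose $x\in H^2(Y,\Z)$ with $(x,D)=2$, and put $x_0=x+D/2\in D^\perp\otimes\Q$. The class $\rho x_0$ has integral products with $H^2(S,\Z)^G$. By unimodularity there is $y\in H^2(S,\Z)$ such that $y-\rho x_0$ is orthogonal to the invariant lattice, hence of type $(1,1)$. Choose $y^\vee$ in the same way. Then $x|_D-p^*(y+y^\vee)$ is an integral $(1,1)$-class of degree one on the fibers of $p$. The direct image of the corresponding line bundle is the required vector bundle.

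(iv) Let $\rho':D^\perp(2)\to H^2(S',\Z)$ be the given embedding. The action of a finite abelian symplectic group on the K3 lattice is unique up to isometry \cite[Theorem 4.7]{Ni2}. So there are an isometry $u:H^2(S',\Z)\to H^2(S,\Z)$ and $g\in O(D^\perp)$ with $u\rho'=\rho g$. Changing the sign of $u$, we may assume $g\in O^+(D^\perp)$.

The discriminant group of $D^\perp$ has only one element of order two, so $g$ extends to an element of $O^+(L)$ fixing $D$. By Proposition \ref{deform}, it is the parallel transport along a deformation from $f$ to itself. Let $w$ be the induced parallel transport on $H^2(Z,\Z)$. It preserves or exchanges the two summands isometrically, so $\rho g=w\rho$ or $\rho g=w\rho^\vee$. Then $w^{-1}u$ is a Hodge isometry from $H^2(S',\Z)$ to $H^2(S,\Z)$ or $H^2(S^\vee,\Z)$. We conclude by the Torelli theorem.
\end{proof}

\section{Fibers and local models}

Let $\varphi:Y\to W$ be a contraction of type $R_0+R_1$, and let $h$ be the pull-back of a K\"ahler class. We determine the germs of $W$ away from the points given by $R_1$.

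We use the following description \cite{BK}, which also underlies \cite{MRS}. The projection $\mathfrak{so}_6\to\mathfrak{so}_5$ identifies $\mathcal N/\la s_1\ra$ with the closure of the six dimensional nilpotent orbit of $\mathfrak{so}_5\cong\mathfrak{sp}_4$. This is resolved $O(5)$-equivariantly by the cotangent bundle of the quadric threefold $Q^3$.

\subsection{}\label{setup}
Assume first that $R_0=C_k$ with $k\geqslant1$. For each $i$, choose a resolution $Y_i$ of $W$ on which $2e_i$ is simple. Let $D_i\subset Y_i$ be the divisor of Theorem \ref{long}. We use the same name for its strict transforms. Write $P_{ij}$ for any of the sixteen copies of $\PP^3$ of class $\pm(e_i-e_j)$, on any resolution.

For suitable $a_i>0$, the class $-\sum a_iD_i$ is positive on the simple roots of $R_0$. So every contracted curve with class in $\Q R_0$ lies in some $D_i$. By symmetry it suffices to study $p:D_1\to S\times S^\vee$ on $Y_1$.

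\begin{lemma}\label{curves}
\begin{enumerate}[(i)]
\item The curves on $S$ orthogonal to $\rho h$ are $4(k-1)$ disjoint smooth rational curves. They form $G$-orbits $\Gamma_2,\dots,\Gamma_k$ of four curves each. The same holds on $S^\vee$, and
\[
D_j|_{D_1}=p^*(\Gamma_j\times S^\vee+S\times\Gamma_j^\vee).
\]
\item Each $P_{1j}$ meets $D_1$ transversally in a smooth quadric surface, which $p$ maps isomorphically onto a component of $\Gamma_j\times\Gamma_j^\vee$. Each component arises from exactly one $P_{1j}$.
\item If $j,l\neq1$, then $P_{jl}\cap D_1=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\rho h$ has positive square and is nonnegative on curves. So the irreducible curves orthogonal to it are $(-2)$-curves with linearly independent classes. We call them \emph{null}.

Since $(D_j,e_1)=0$, the divisor $D_j|_{D_1}$ is the pull-back of an effective divisor of class $\rho D_j+\rho^\vee D_j$. By the K\"unneth formula both summands are effective. They are supported on null curves, so they have unique effective representatives $\Gamma_j$ and $\Gamma_j^\vee$. This gives the displayed formula.

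By Lemma \ref{smooth}, $D_1$ contains no $\PP^3$. It has degree $0$ on $P_{jl}$, which proves (iii). It has degree $(2e_1,e_j-e_1)=2$ on $P=P_{1j}$, so the scheme $Q=P\cap D_1$ is a quadric. The singular locus of $Q$ is a linear subspace invariant under the stabilizer of $P$, hence empty. Thus the intersection is transversal.

At $x\in Q$, the tangent line to the fiber of $p$ is the symplectic orthogonal of $T_xD_1$. It does not lie in $T_xP$, since otherwise the Lagrangian $T_xP$ would lie in $T_xD_1$. So $p|_Q$ is an immersion. As $Q$ is contracted by $\varphi$, its image lies in a product $\gamma\times\gamma^\vee$ of null curves. The map $Q\to\gamma\times\gamma^\vee$ is \'etale, hence an isomorphism.

In particular $\gamma$ is the image of a line in $P$. For $x\in D_1^\perp$ we get
\[
\gamma\cdot\rho x=(e_j,x),\qquad \Gamma_j\cdot\rho x=4(e_j,x).
\]
If the $G$-orbit of $\gamma$ has $n$ members, its sum $\Sigma$ therefore has class $\frac n4\Gamma_j$. The class of $\Gamma_j$ is primitive by Theorem \ref{long}(ii), so $4\mid n$. On the other hand $-2\leqslant\gamma\cdot\Sigma=-n/2$. Hence $n=4$, the four curves are disjoint, and $\Sigma=\Gamma_j$. For $l\neq j$ we have $\gamma\cdot\Gamma_l=0$, so $\gamma$ is not a component of $\Gamma_l$ and does not meet it.

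Any null curve is dominated by a contracted curve in $D_1$, whose class lies in $\Q R_0$. So the sum of its orbit lies in the span of the $\Gamma_j$. By linear independence, the curve is a component of some $\Gamma_j$. This proves (i).

Finally, $G\times G^\vee$ is transitive on the sixteen components of $\Gamma_j\times\Gamma_j^\vee$. So the equivariant map from the sixteen $P_{1j}$ to these components is bijective.
\end{proof}

The connected components of the fibers of $D_1\to W$ are thus the irreducible varieties $p^{-1}(\gamma\times\gamma^\vee)$, where each of $\gamma,\gamma^\vee$ is a null curve or a point on no null curve. We call them the \emph{blocks} of $D_1$. A block is \emph{diagonal} if $\gamma\times\gamma^\vee$ is a component of some $\Gamma_j\times\Gamma_j^\vee$. A diagonal block meets exactly one of the copies of $\PP^3$, and the other blocks meet none.

\begin{lemma}\label{fibers}
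A non-diagonal block of $D_1$ is a whole fiber of $Y_1\to W$. So is the union of a diagonal block with the $\PP^3$ that meets it.
\end{lemma}

\begin{proof}
Let $Y^\flat$ be the space obtained by contracting all the copies of $\PP^3$ of Theorem \ref{flops}. It is the same for all resolutions. We regard the divisors $D_i$ and their blocks as subsets of $Y^\flat$. Distinct blocks of one divisor remain disjoint there.

A block of $D_i$ that meets $D_j$ in $Y^\flat$ is contained in $D_j$. If they already meet on $Y_i$, this follows from Lemma \ref{curves}(i). Otherwise both meet one $\PP^3$, which is a $P_{ij}$ by Lemma \ref{curves}(iii). But the block meeting a $P_{ij}$ lies in $D_j$.

Suppose that blocks $F\subset D_i$ and $F'\subset D_j$ meet. Then $F$ is a connected subset of a fiber of $D_j\to W$, so $F\subset F'$. By symmetry $F=F'$. By \S\ref{setup}, a positive dimensional fiber of $Y^\flat\to W$ is a finite union of blocks. It is connected, so it is a single block.
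\end{proof}

\begin{proposition}\label{germsC}
At the image of a non-diagonal block of dimension $m$, the germ of $W$ is $\mathcal A_1^m\times\C^{6-2m}$. At the image of a diagonal block it is $\mathcal N/\la s_1,s_2\ra$.
\end{proposition}

\begin{proof}
Let $F=p^{-1}(\gamma\times\gamma^\vee)$ be non-diagonal. We claim that $F\cong(\PP^1)^m$. If $m\geqslant2$, then $F$ is also a non-diagonal block of some $D_j$ with $j\neq1$. Lemma \ref{curves}(i), applied to $D_j$, gives a morphism $u:F\to\PP^1$ with $u^*\OO(2)=\OO(-D_1)|_F$. It has degree one on the fibers of $p$. So $(u,p):F\to\PP^1\times(\gamma\times\gamma^\vee)$ is an isomorphism.

Replace those of $\gamma,\gamma^\vee$ that are points by small discs, and let $\Lambda\subset D_1$ be the inverse image of the product. It is Lagrangian, because the symplectic form on $D_1$ is pulled back from $S\times S^\vee$. As $F$ is rigid, $\Lambda$ is the product of $F$ with a polydisc. By Lemma \ref{weinstein}, the completion of $Y_1$ along $F$ is that of $(T^*\PP^1)^m\times\C^{6-2m}$. This gives the first assertion.

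Now let $F$ be diagonal, so that the fiber is $F\cup P$ with $F\cap P=Q$ a section of $p|_F$. By the Mayer--Vietoris sequence, $H_1(F\cup P,\Z)=0$, and $H_2(F\cup P,\Z)$ is generated by a line in $P$ and a fiber of $p$. The divisor $D_1$ has degrees $2$ and $-2$ on these. Since $W$ has rational singularities, $\OO(D_1)$ has a square root on the inverse image $\mathcal U$ of a small neighborhood in $W$.

Let $\hat{\mathcal U}\to\mathcal U$ be the double cover branched along $D_1$. Its ramification divisor is a $\PP^1$-bundle whose normal bundle has degree $-1$ on the fibers. By \cite{FN} it can be blown down, giving a manifold $V$. The symplectic form extends to $V$ across the center of the blowing-up, which has codimension two. The covering involution $\iota$ acts symplectically on $V$.

The inverse image $\hat P$ of $P$ is the double cover of $\PP^3$ branched along $Q$. So $\hat P\cong Q^3$, and $\iota$ acts on it by a reflection. It is transversal to the ramification divisor, and $p|_Q$ is an embedding. Hence $\hat P$ embeds in $V$. It is Lagrangian, and it is the whole fiber of $V\to W$. By Lemma \ref{weinstein}, the completed local ring of $W$ is
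\[
\Bigl(\prod_{n\geqslant0}H^0(Q^3,\Sym^nT_{Q^3})\Bigr)^{\iota}.
\]
This is the completed local ring of $(\mathcal N/\la s_1\ra)/\la s_2\ra$.
\end{proof}

\begin{proposition}\label{germsO}
If $R_0=\tO$ or $\tDU$, the singular germs of $W$ are those listed in the Main Theorem.
\end{proposition}

\begin{proof}
Let $Y\to W_0$ be the contraction of the simple roots of $R_0$. By Theorem \ref{flops}(iii), the morphism $W_0\to W$ only contracts the copies of $\PP^3$ with class in $R_1$. By Theorem \ref{orbits} and Proposition \ref{deform}, we may assume that $W_0$ is $X$ or the normalization of $X^{DU}$.

By \cite{LS}, the singular germs of $X$ are $\mathcal A_1\times\C^4$ and, at $256$ points, the closure of the six dimensional nilpotent orbit of $\mathfrak{sp}_4$. This settles type $\tO$.

The positive dimensional fibers of $\widetilde X\to X^{DU}$ are connected and lie over the points $([\alpha],[x])\in(\hat A/{\pm1})\times(A/{\pm1})$ \cite{N}. Let $M^\sigma$ be the reduced Bridgeland moduli space on the vertical wall. By \cite{T}, the ten dimensional Gieseker space maps to $M^\sigma$ with the same fibers as to the Donaldson--Uhlenbeck space. The point above corresponds to the polystable object
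\[
E=\alpha\oplus\alpha^{-1}\oplus\OO_x[-1]\oplus\OO_{-x}[-1].
\]
By \cite[Theorem 5.11]{D}, the germ of $M^\sigma$ at $E$ is the Hamiltonian reduction of $\Ext^1(E,E)$ by $\Aut(E)$. This is $\mathcal M(G_1,G_2)\times\C^4$, where $G_1=GL_2$ exactly when $\alpha$ is $2$-torsion, and $G_2=GL_2$ exactly when $x$ is. It is normal \cite{CB}.

Hence, near $E$, the space $M^\sigma$ is the normalization of the Donaldson--Uhlenbeck space. The action of $A\times\hat A$ trivializes the Albanese map after an isogeny, so this is locally $W_0\times\C^4$. The factor $\C^4$ can be cancelled \cite{HM}. It remains to note that $\mathcal M(T,GL_2)\cong\mathcal M(GL_2,T)$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of (ii)]
Lemma \ref{types} and Theorem \ref{orbits} show that only the listed types occur. Given an admissible $R$, choose an integral $h\in R^\perp$ with $q(h)>0$. Choose a period orthogonal to $R$ and $h$. For general choices, no root outside $R$ is orthogonal to both $h$ and the period. By Theorem \ref{cones}(ii), after changing the sign of $h$ if necessary, there is a manifold with this period on which $h$ is nef. It is projective, and the base point free theorem gives a contraction with root system $R$.

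The type is constant in locally trivial deformations by Theorem \ref{BL}(i). Conversely, contractions of the same type are deformation equivalent by Theorem \ref{orbits} and Proposition \ref{deform}.
\end{proof}

\begin{proof}[Proof of (iii) and (iv)]
Theorem \ref{flops} gives (iii) and the points $\mathcal N$. The other germs are given by Propositions \ref{germsC} and \ref{germsO}. For $R_0=C_k$, each pair $\{i,j\}$ contributes sixteen diagonal blocks. A three dimensional non-diagonal block lies on exactly three divisors $D_i,D_j,D_l$. Seen in $D_i$, it lies over one of the $32$ components of $\Gamma_j\times\Gamma_l^\vee$ and $\Gamma_l\times\Gamma_j^\vee$. This gives the numbers in the table.

All nine germs occur by (ii), and they are distinct. The germ $\mathcal N$ is the only isolated one. The three germs of type $\tDU$ have generic transversal type $A_3$, with singular loci homeomorphic to $\C^4$, $\mathcal A_1\times\C^2$ and $\mathcal A_1^2$. The other five have generic transversal type $A_1$. Their singular loci consist of one, two or three smooth branches, or of one or two singular branches.
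\end{proof}

\begin{proof}[Proof of (i)]
Take a general K\"ahler class $H$, and put $H_t=H+tD$ and $t_0=(H,D)/4$. For $0\leqslant t\leqslant t_0$ we have $q(H_t)>0$. For $t<t_0$ the class $H_t$ is positive on every prime divisor, while for $t>t_0$ it is negative on $D$. By \cite[Proposition 4.2]{H}, the segment leaves the closure of the birational K\"ahler cone exactly at $t_0$. Since $H$ is general, Theorem \ref{cones} shows that $D$ is proportional to a root. As $q(D)=-4$, it is a long root.

Before $t_0$ the segment crosses finitely many walls, one at a time, and all are ordinary. Each crossing is a Mukai flop in sixteen copies of $\PP^3$. On the last model $\{D\}$ is a face. The exceptional divisor of its contraction has the same class as $D$, of negative square, so it is the strict transform of $D$. Theorem \ref{long} describes it.

If any wall is crossed, the first one is $r^\perp$ with $r$ positive and $(r,D)<0$. Then $D$ contains a $\PP^3$ and is singular by Lemma \ref{smooth}. So a smooth $D$ needs no flop. Conversely, suppose that $D$ is the exceptional locus of a contraction. Then $R_1=\emptyset$ and there is only one exceptional divisor, so the type is $C_1$ or $\tO$. In type $\tO$ the divisor has square $-8$. Hence the type is $C_1$, and $D$ is smooth.

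Finally, let $S'$ be any K3 surface with a faithful symplectic action of $(\Z/2)^4$. By \cite{Ni2}, its invariant lattice is isometric to $r^\perp(2)$ for a long root $r\in L$. This defines a period orthogonal to $r$. By Theorem \ref{cones}(ii), there is a manifold with this period for which $\{r\}$ is a face. By Theorem \ref{long}(iv), $S'$ is a factor of the image of the corresponding divisor.
\end{proof}

\end{document}
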